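# Critical Exponents of the Drop-push Model for Percolation in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the drop-push model of Majumdar and Dean, particles fall one at a time on a lattice and hop until they find a vacant site. Its exponents in one dimension differ from those of ordinary percolation, and they asked whether this persists in higher dimensions. We prove that in all sufficiently high dimensions $d$, for biased and unbiased hopping alike, the transition is continuous, occurs at density $1/(2d)+O(d^{-2})$, and has the exponents $\beta=\gamma=1$ and $\tau=5/2$ of ordinary percolation. The cluster size distribution obeys two-sided bounds of the Stauffer scaling form. The proof rests on an exact mapping, valid in every dimension, to a hard-core gas of connected blocks.

---

A basic question about any correlated percolation model is whether the correlations change the critical exponents. Majumdar and Dean [1] raised it for the drop-push model, a lattice version of hashing with linear probing [2]. They solved the model on the line and found exponents different from those of independent percolation. They left open whether the universality class is also different in higher dimensions, as their preliminary simulations in the plane suggested. In this Letter we determine the cluster size exponents rigorously in all sufficiently high dimensions, and find the ordinary ones.

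The one-dimensional problem is now well understood. The clusters near saturation are described by Brownian excursions [3], and their law does not depend on the hopping rule [4]. Less is known for $d\ge2$, and the closest results concern related models. The critical divergence of the cost has been determined for random walk parking [5]. For the toppled sites of sandpiles, there are proofs of a subcritical phase [6], of uniqueness of the infinite cluster [7] and, in the divisible case, of a nontrivial threshold [8]. We know of no earlier determination of a percolation exponent for any of these models in $d\ge2$. For independent percolation, mean-field exponents follow from the triangle condition [9], which the lace expansion establishes in high dimensions for bonds [10] and sites [11]. Those proofs use the van den Berg–Kesten inequality, which is incompatible with the positive correlations present here.

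We define the model on $\mathbb Z^d$ and put $\Omega=2d$. A *hopping rule* is any probability law on nearest-neighbor paths that start at the origin and visit infinitely many sites. Examples are the unbiased walk of Ref. [1], biased walks, and the straight line of linear probing. Particles are dropped on each site at the times of independent Poisson processes of rate one. Each particle follows an independent path with this law, translated to its drop site, and stays at the first vacant site on it.

Let $\eta^\Lambda$ be the occupied set at time $t\le1$ when only the drops in a finite set $\Lambda$ are kept. If $S\subset S'$, the first exit of a path from $S$ either lies in $S'$ or is also its first exit from $S'$. Adding particles therefore only enlarges the occupied set, and $\eta^\Lambda$ increases to a translation invariant limit as $\Lambda\uparrow\mathbb Z^d$. We check below that, throughout the critical region, this limit has density $t$ and is the thermodynamic limit of the periodic model of Ref. [1].

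Let $\mathcal C$ be the occupied cluster of the origin in the limit, and put
$$u_n(t)=P(|\mathcal C|\ge n),\qquad P_\infty(t)=P(|\mathcal C|=\infty),\qquad \chi(t)=E|\mathcal C|,\qquad \xi^2(t)=\frac1\chi\sum_x|x|^2P(x\in\mathcal C).$$
Our result is the following. *There is a $d_0$ such that, for every $d\ge d_0$ and every hopping rule, there is a threshold $t_c=1/(2d)+O(d^{-2})$ with*
$$\frac{c}{t_c-t}\le\chi(t)\le\frac{C}{t_c-t}\qquad(t_c/2\le t<t_c),\tag{1}$$
$$\frac{c}{\sqrt n}\,e^{-Cn(t_c-t)^2}\le u_n(t)\le\frac{C}{\sqrt n}\,e^{-cn(t_c-t)^2}\qquad(t_c/2\le t\le t_c,\ n\ge1),\tag{2}$$
$$c\,(t-t_c)\le P_\infty(t)\le C\,(t-t_c)\qquad(t_c\le t\le1).\tag{3}$$
*Here $c,C>0$ depend only on $d$. Moreover,*
$$\limsup_{t\uparrow t_c}\left|\frac{\log\xi(t)}{-\log(t_c-t)}-\frac12\right|=O(d^{-1/2}).\tag{4}$$

Thus $\gamma=\beta=1$. Equation (2) is the cumulative form of Stauffer scaling, with Fisher exponent $\tau=5/2$ and cutoff size $(t_c-t)^{-2}$. These are the mean-field values of ordinary percolation.

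The derivation has four parts. We map the model to a gas of blocks, derive differential inequalities for this gas, bound the triangle diagram scale by scale, and extract the exponents. The one outside result we need is the Harris–FKG inequality: two increasing square-integrable functions of a Poisson process have nonnegative covariance [12].

We work with $\eta=\eta^\Lambda$ and take $\Lambda\uparrow\mathbb Z^d$ in the resulting inequalities. Consider first the same process on a torus of side $L$, discarding any particle that finds no vacancy. By symmetry its density is at most $t$. It contains $\eta^\Lambda$ with probability tending to one as $L\to\infty$, so $P(x\in\eta)\le t$. For a finite set $A$, let $P_A$ be the law conditioned on $\eta\cap A=\emptyset$. This event is decreasing, so the Harris–FKG inequality gives
$$E_Af\le Ef\quad\text{for increasing }f,\qquad P_A(\eta\cap F=\emptyset)\ge(1-t)^{|F|}.\tag{5}$$
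The second bound follows by applying the first to the sites of $F$ one at a time.

Everything that follows depends on an exact factorization. Call the part of its path that a particle actually walks its *trace*. A history is a finite set of pairs (arrival time, trace). It is possible exactly when each trace starts in $\Lambda$, runs through end points of earlier traces, and stops at the first site that is not such an end point. Its probability density is $e^{-t|\Lambda|}$ times the product, over the particles, of the probability that a path begins with the given trace.

Link two particles when their traces meet, and call the set of sites covered by a maximal linked family a *block*. Blocks are connected, they partition $\eta$, and each has as many sites as particles. Different blocks may be adjacent, so a cluster generally contains many of them. The conditions on a history and its weight both factorize over the blocks. Summing over traces and integrating over times, we obtain, for any disjoint connected sets $B_1,\dots,B_r$,
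$$P(\text{the blocks are }B_1,\dots,B_r)=e^{-t|\Lambda|}\prod_{i=1}^r t^{|B_i|}z^\Lambda(B_i).\tag{6}$$
Here $0\le z^\Lambda(B)\le z(B)$, and $z^\Lambda(B)=z(B)$ when $B\subset\Lambda$. The weight $z$ is translation invariant, does not depend on $t$, and equals $1$ for a single site. For example, with rightward hopping on the line, two adjacent sites have $z=1/2$. A cluster of size two then has weight $(1+\frac12)t^2$, in agreement with the coefficient $a_2=3/2$ of Ref. [1].

Equation (6) describes a hard-core polymer gas in the sense of Ref. [13]. Write $q(B)=t^{|B|}z(B)$, and let $B_w$ be the block containing $w$, with $B_w=\emptyset$ if $w$ is vacant. Under $P_A$, given $B_w=B$, the other blocks have law $P_{A\cup B\cup\{w\}}$. For $B\ni w$ disjoint from $A$,
$$P_A(B_w=B)=t^{|B|}z^\Lambda(B)\,P_A(\eta\cap B=\emptyset)\le q(B).\tag{7}$$

The weights can be bounded without computing them. Take $A=\emptyset$ and $t=1/2$ in Eq. (7), use Eq. (5), sum over $B\ni0$, and let $\Lambda\uparrow\mathbb Z^d$. This gives $\sum_{B\ni0}4^{-|B|}z(B)\le1/2$. Hence, for every dimension and every rule,
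$$\sum_{B\ni0,\ |B|\ge2}\rho^{|B|}q(B)\le8\rho^2t^2\qquad\text{whenever }4\rho t\le1.\tag{8}$$
From now on $d$ is large and $t\le1/d$. Until stated otherwise, all constants are independent of $d$, $\Lambda$ and the rule.

We can now identify the limit. A block that leaves a box $\Lambda$ meets its boundary, so by Eq. (8) the mean number of particles ending outside $\Lambda$ is $o(|\Lambda|)$. The limiting density is therefore exactly $t$. Next, place $\lfloor tL^d\rfloor$ particles on the torus, as in Ref. [1]. The result has density at most $t$. For any fixed $\Lambda$ and $s<t$, it contains $\eta^\Lambda$ at time $s$ with probability tending to one. The one-site probabilities of that subset can be made arbitrarily close to $t$, so the periodic model converges locally to ours.

We next ask how an expectation responds to the state of one site. Let $f(\eta)$ be increasing, and either bounded or equal to $|\eta|$. Define
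$$I_A(w)=E_A[f(\eta)-f(\eta\setminus B_w)]\ge0,\qquad\Delta_A(w)=E_Af-E_{A\cup\{w\}}f.$$
Conditioning on $B_w$ gives the identity
$$\Delta_A(w)=I_A(w)-\sum_{B\ni w}P_A(B_w=B)\,\big[E_{A\cup\{w\}}f-E_{A\cup B}f\big].\tag{9}$$
The bracket telescopes into a sum of terms $\Delta_{A\cup F}(y)$, one for each $y\in B\setminus\{w\}$, with $F\subset B$. Also $I_{A\cup F}\le2^{|F|}I_A$ by Eq. (5). The bounded function $\bar\Delta(w)=\sup_F2^{-|F|}|\Delta_{A\cup F}(w)|$ therefore satisfies $\bar\Delta\le I_A+\kappa*\bar\Delta$. Here $*$ denotes convolution and
$$\kappa(y)=\mathbf 1_{y\ne0}\sum_{B\ni0,y}2^{|B|}q(B).$$
This kernel is even, and its mass $\sum_y\kappa(y)$ is $O(t^2)$ by Eq. (8). Iterating, with $k=\sum_{j\ge0}\kappa^{*j}$, we find
$$|\Delta_{A\cup F}|\le2^{|F|}\,k*I_A,\qquad|\Delta_A-I_A|\le\kappa*k*I_A.\tag{10}$$

For bounded $f$, differentiation of Eq. (6) gives $t\,\partial_tEf=\mathrm{Cov}(|\eta|,f)=\sum_wP(w\notin\eta)\Delta_\emptyset(w)$. Equation (10) then yields a substitute for Russo's formula,
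$$t\,\partial_tEf=(1+O(t))\sum_wI_\emptyset(w).\tag{11}$$
With $C$ the constant implicit in Eq. (11), we introduce the even, time-independent kernel
$$J(x)=\Big(1+\frac Cd\Big)\sum_{B\ni0,x}|B|\,z(B)\,d^{1-|B|}.\tag{12}$$
It satisfies $(1+Ct)\sum_{B\ni0,x}|B|q(B)\le tJ(x)$. By Eq. (8), its mass $\lambda\ge1$ is $1+O(1/d)$. Since blocks are connected, we also have $\sum_x|x|_1^4J(x)=O(1/d)$.

To study connections we reveal the blocks one at a time. Fix a finite seed set $W$. At step $i$ a set $A_i$ has been revealed, with occupied part $O_i$, and $A_0=\emptyset$. We choose, by a fixed rule, an unrevealed site $w_i$ that lies in $W$ or is adjacent to $O_i$, and reveal it together with its block. When no such site remains, $O_i$ is the union of the clusters meeting $W$. Given the record $\mathcal F_i$ of the first $i$ steps, the unrevealed blocks have law $P_{A_i}$.

Write $a\Leftrightarrow b$ if some walk of at least one step from $a$ to $b$ has all its *interior* sites occupied. If $W$ consists of the neighbors of $a$, the exploration reveals exactly the set $S_a=\{y:a\Leftrightarrow y\}$. The probabilities $h^\Lambda(a,b)=P(a\Leftrightarrow b)$ increase with $\Lambda$ to an even function $h(b-a)$. We set
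$$X(t)=\sum_xh(x),\qquad T(t)=\sup_xh^{*3}(x),\qquad m_n(t)=\sum_{j=1}^nu_j(t).$$
Thus $T$ is the triangle diagram, and $m_n$ is the mean of $\min(|\mathcal C|,n)$ on the infinite lattice.

The exploration controls covariances. Consider a step with data $(A,O,w)$, and put $f_O(\eta)=f(\eta\cup O)$. Let $Y^f(B)$ be the conditional mean of $f$ given the outcome $B_w=B$, minus its conditional mean given $B_w=\emptyset$. Then $Y^f(\emptyset)=0$, and otherwise $Y^f=U^f-R^f$, where
$$U^f(B)=E_{A\cup B}[f_O(\eta\cup B)-f_O(\eta)],\qquad R^f(B)=E_{A\cup\{w\}}f_O-E_{A\cup B}f_O.\tag{13}$$
If $f,g$ are bounded and determined by the exploration, orthogonality of martingale increments gives
$$\mathrm{Cov}(f,g)=E\sum_i\mathrm{Cov}\big(Y^f(B_{w_i}),Y^g(B_{w_i})\mid\mathcal F_i\big).\tag{14}$$

Suppose that $f$ is increasing and that, for every $O$ that can occur and all finite $A'$ and $B$,
$$E_{A'}[f_O(\eta\cup B)-f_O(\eta)]\le\sum_{v\in B}\varphi(v).\tag{15}$$
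By Eq. (7), the function $f_O$ then has $I_{A'}\le tJ*\varphi$ for every $A'$. We telescope $R^f$ and bound each term by Eq. (10) with $F=\emptyset$, obtaining
$$|Y^f(B)|\le\sum_{v\in B}(\varphi+t\,k*J*\varphi)(v).\tag{16}$$

We need two cases of Eq. (15). In both, a connection newly created by adding $B$ must make its last visit to $O\cup B$ in $B$, because $O$ is already attached to the seed. The rest of the connection runs in $\eta$, and Eq. (5) applies to it. For $f=\mathbf 1_{a\Leftrightarrow x}$, explored from the neighbors of $a$, we may therefore take $\varphi(v)=h(x-v)$. For $f=\min(|\mathcal C|,n)$, explored from $W=\{0\}$, we may take the constant $\varphi=1+\Omega m_n$.

The first case gives a replacement for the tree-graph bound of Ref. [9]. Take $f=\mathbf 1_{a\Leftrightarrow x}$ and $g=\mathbf 1_{a\Leftrightarrow y}$. Bound each conditional covariance in Eq. (14) by $E|Y^fY^g|+E|Y^f|\,E|Y^g|$, and use Eqs. (7) and (16). A site $w$ is chosen at most once, and only if $a\Leftrightarrow w$. Hence
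$$P(a\Leftrightarrow x,\,a\Leftrightarrow y)\le h(x-a)h(y-a)+\sum_{w,v,v'}h(w-a)\,V(v,v')\,h(x-w-v)\,h(y-w-v').\tag{17}$$
The vertex $V$ is
$$\sum_{B\ni0,v,v'}q(B)+\sum_{B\ni0,v}q(B)\sum_{B'\ni0,v'}q(B'),$$
convolved in each variable with $\delta_0+t\,k*J$. Its mass is $O(t)$.

The second case gives a differential inequality. Take $f=\min(|\mathcal C|,n)$ and $g=\mathbf 1_{|\mathcal C|\ge n}$. Equations (8) and (16) give $|Y^f(B)|\le2\varphi|B|$ and $E|Y^f|\le2\varphi$. Since $Y^g(\emptyset)=0$,
$$\mathrm{Cov}(f,g)\le4\varphi\,E\sum_i|B_{w_i}|\,\big(U^g+|R^g|\big)(B_{w_i}).$$
Let $\Gamma(y)=g(\eta)-g(\eta\setminus B_y)$, whose mean is $I_\emptyset(y)$ for the function $g$. The quantity $U^g(B_{w_i})$ is a conditional mean of $\Gamma(w_i)$. Each block is revealed at most once, so the terms containing $U^g$ add up to at most $\sum_yE\Gamma(y)$.

For the other terms, note that $g_O$ has $I_{A_i}(y)\le E[\Gamma(y)\mid\mathcal F_i]$. Equation (10) therefore gives
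$$|R^g(B)|\le2^{|B|}\sum_{y\in B}E[(k*\Gamma)(y)\mid\mathcal F_i].$$
Averaging over $B$ with Eqs. (7) and (8), we see that step $i$ contributes at most $E[(k'*\Gamma)(w_i)\mid\mathcal F_i]$, for a fixed kernel $k'$ of mass $O(t)$. The $w_i$ are distinct, so these terms add up to $O(t)\sum_yE\Gamma(y)$.

By Eq. (11), then, $\mathrm{Cov}(f,g)\le C\varphi\,t\,\partial_tEg$. On the other hand $\mathrm{Cov}(f,g)\ge(n-m_n)Eg$, and $t\varphi\le3m_n$ because $m_n\ge t$. Integrating in $t$ and letting $\Lambda\uparrow\mathbb Z^d$, we obtain the integrated form of
$$u_n'\ge c\Big(\frac n{m_n}-1\Big)u_n.\tag{18}$$
For independent percolation and the random-cluster model, this inequality is due to Hutchcroft [14].

We come to the evolution of $h$. Suppose that adding a block $B$ creates the connection $a\Leftrightarrow b$. Before the addition, there were $u,v\in B$ with $a\Leftrightarrow u$ and $v\Leftrightarrow b$, but $a\not\Leftrightarrow b$. The connection $v\Leftrightarrow b$ then uses no occupied site of $S_a$. Revealing $S_a$ and applying Eqs. (5) and (7), we find, for $f=\mathbf 1_{a\Leftrightarrow b}$ and every $A$,
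$$I_A(w)\le\sum_{B\ni w}q(B)\sum_{u,v\in B}h^\Lambda(a,u)\,h^\Lambda(v,b).\tag{19}$$
With Eq. (11) this gives $\partial_th^\Lambda\le h^\Lambda Jh^\Lambda$, entry by entry, in matrix notation. It follows that
$$h_t\le\sum_{j\ge0}(t-s)^j\,h_s*(J*h_s)^{*j}\qquad\text{if }0\le\lambda(t-s)X(s)<1.\tag{20}$$

Indeed, the right side $\bar h$ solves $\partial_t\bar h=\bar hJ\bar h$, so the excess $e=(h^\Lambda-\bar h)_+$ satisfies $e_t\le\int_s^t(eJh^\Lambda+\bar hJe)$. The row sums of $h^\Lambda$ are at most $\Omega(1+|\Lambda|)$. Gronwall's lemma for the largest row sum gives $e=0$, and we let $\Lambda\uparrow\mathbb Z^d$. In particular, the nonincreasing function $1/X$ is Lipschitz with constant $\lambda$.

For a bound in the other direction, keep only the single-site blocks in Eq. (11). By Eq. (7),
$$\partial_th^\Lambda(a,b)\ge(1-O(1/d))\sum_{x\in\Lambda}Q(a,x,b),\qquad Q(a,x,b)=P(a\Leftrightarrow x,\ x\Leftrightarrow b,\ a\not\Leftrightarrow b).$$
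Note that the event defining $Q$ forces $x$ to be vacant. Revealing $S_a$ gives
$$Q(a,x,b)\ge E\big[\mathbf 1_{x\in S_a,\ b\notin S_a}\,P_{S_a}(x\Leftrightarrow b)\big].$$
Let $\bar I_{x,b}(w)$ be the right side of Eq. (19) for the pair $(x,b)$, with $h$ in place of $h^\Lambda$. By Eq. (10), conditioning one more site $y$ to be vacant lowers the probability of $x\Leftrightarrow b$ by at most $(k*\bar I_{x,b})(y)$. Therefore
$$Q\ge h^\Lambda(a,x)h^\Lambda(x,b)-P(a\Leftrightarrow x,a\Leftrightarrow b)\,h(b-x)-\sum_yP(a\Leftrightarrow x,a\Leftrightarrow y)\,(k*\bar I_{x,b})(y).$$

Insert Eq. (17) and pass to the infinite lattice, using Fatou's lemma in the time integral. By translation invariance we may fix $x=0$ and sum over $a$ and $b$. The main term gives $X^2$. The sum of Eq. (17) over $a$ is $h*h$ convolved with a kernel of mass $1+O(tX)$. Also $\sum_b\bar I_{0,b}\le tX\,J*h$. The two negative terms thus total at most $(1+CtX)^2T$. Since $X\ge\Omega$ and $t\le1/d$, we conclude that, almost everywhere on the set where $X$ is finite,
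$$1-O(1/d)-O(T/d^2)\le-(1/X)'\le\lambda.\tag{21}$$

The main remaining task is to prove that $T=O(d)$ as long as $X$ is finite. We do so by induction on scales, comparing $h$ at each scale with a random walk whose step is $h$ at the preceding scale. This idea comes from the work of Duminil-Copin, Markar, Panis and Slade [15]. Here we need estimates uniform in $d$, which we obtain by projecting onto a lattice of fixed dimension.

Let $M$ be a large absolute constant, chosen below. Starting from $t_0=0$, write $h_n,X_n,T_n$ for the values at time $t_n$, and define
$$t_{n+1}=t_n+\frac{1-1/M}{\lambda X_n},\qquad\mu_n=\frac{J*h_n}{\lambda X_n},\qquad G_n=\frac1M\sum_{j\ge0}\Big(1-\frac1M\Big)^j\mu_n^{*j}.$$
Both $\mu_n$ and $G_n$ are even probability distributions. Initially $h_0=\Omega D$, where $D$ is the step distribution of the simple random walk. Equation (20) reads
$$h_{n+1}\le M\,h_n*G_n=h_n+(M-1)\,h_n*\mu_n*G_n.\tag{22}$$
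The induction hypothesis, with $\zeta=1/100$, is
$$X_{n+1}\ge(1-\zeta)MX_n\qquad\text{for all }n<N.\tag{23}$$
It implies $X_n\ge\Omega(M/2)^n$ for $n\le N$. Hence $t_{N+1}\le1/d$, and Eq. (22) is valid for $n\le N$.

We first show that the distributions $\mu_n$ spread out regularly. For $n<N$, Eqs. (22) and (23) give $(1-\zeta)\mu_{n+1}\le\mu_n*G_n$. The right side is the law of a sum of independent $\mu_n$-steps, their number being geometric with mean $M$.

Let $\ell$ be a linear form, with second moment $s_n$ under $\mu_n$. Suppose its fourth moment is at most $K_0s_n^2$, where $16\le K_0\le M$. Under $\mu_n*G_n$ its second moment is $Ms_n$, and its fourth moment is at most
$$[MK_0+6M(M-1)]\,s_n^2\le7M^2s_n^2.$$
The positive measure $\mu_n*G_n-(1-\zeta)\mu_{n+1}$ has mass $\zeta$. By the Cauchy–Schwarz inequality it carries at most $\sqrt{7\zeta}\,Ms_n$ of the second moment. Thus
$$(1-\sqrt{7\zeta})\,Ms_n\le s_{n+1}\le\frac{Ms_n}{1-\zeta}.\tag{24}$$
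The fourth moment under $\mu_{n+1}$ is at most $7M^2s_n^2/(1-\zeta)\le16s_{n+1}^2$, so the assumption on $\ell$ propagates.

Choose $17$ disjoint groups of $\lfloor d/17\rfloor$ coordinates, and let $\Pi x\in\mathbb Z^{17}$ list the sums of the coordinates of $x$ in these groups. Under $\mu_0=J*D/\lambda$, the form $\theta\cdot\Pi x$ has second moment at least $|\theta|^2/34$ and fourth moment $O(|\theta|^4)$. Similarly, each form $\sum_i\pm x_i$ has second moment at least $1$ and fourth moment $O(1)$. One absolute constant $K_0$ therefore serves for all these forms.

For $\theta\in\mathbb R^{17}$ and $n\le N$, put
$$\|\theta\|_n^2=\sum_x(\theta\cdot\Pi x)^2\mu_n(x),\qquad\psi_n(\theta)^2=\sum_x[1-\cos(\theta\cdot\Pi x)]\,\mu_n(x).$$
Equation (24) gives $\|\theta\|_{n+1}^2\ge(M/2)\|\theta\|_n^2$ for $n<N$. The function $\psi_n\ge0$ is even and subadditive, being proportional to the $L^2(\mu_n)$ norm of $1-e^{i\theta\cdot\Pi x}$. We always have $\psi_n(\theta)\le\|\theta\|_n$. With $r=K_0^{-1/2}$, the fourth moment bound gives $\psi_n(\theta)\ge\|\theta\|_n/2$ whenever $\|\theta\|_n\le2r$.

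The projection of $G_n^{*8}$ has characteristic function $\Psi_n=[1+(M-1)\psi_n^2]^{-8}$. Let $H_n=\prod_{j<n}\Psi_j$, and let $\langle\cdot\rangle$ denote the average over a period. We claim that
$$\langle H_n\rangle\le(K^2M^{-8})^n\qquad(n\le N),\tag{25}$$
with an absolute constant $K$ that does not depend on $M$.

To prove this, consider the ellipsoid $\mathcal E=\{\theta:\|\theta\|_n\le r\}$. The function $y\mapsto\log(1+y^2)$ has Lipschitz constant one. For $\theta'\in\mathcal E$, subadditivity thus gives
$$|\log H_n(\theta+\theta')-\log H_n(\theta)|\le8\sqrt M\sum_{j<n}\|\theta'\|_j\le8r\sqrt M\sum_{i\ge1}(2/M)^{i/2}\le5.$$
Next, let $\theta_*$ minimize $\psi_n$ on a given translate of $\mathcal E$. On that translate,
$$2\psi_n(\theta)\ge\psi_n(\theta-\theta_*)\ge\tfrac12\|\theta-\theta_*\|_n,$$
and so $\Psi_n(\theta)\le CM^{-8}\|\theta-\theta_*\|_n^{-16}$. This singularity is integrable in $17$ dimensions. A linear change of variables shows that the mean of $\Psi_n$ over any translate of $\mathcal E$ is at most $C'M^{-8}$, with $C'$ independent of $M$. We now average $(H_n\Psi_n)(\theta+\theta')$, first over $\theta'\in\mathcal E$ and then over $\theta$. The result is $\langle H_{n+1}\rangle\le e^5C'M^{-8}\langle H_n\rangle$, which proves Eq. (25).

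Projection can only increase a return probability, so $\langle H_n\rangle$ also bounds $(G_0*\cdots*G_{n-1})^{*8}(0)$. Pairing opposite steps gives $D^{*8}(0)\le105\,\Omega^{-4}$. By Eq. (22), $h_n\le\Omega M^n\,D*G_0*\cdots*G_{n-1}$. Fourier inversion on $\mathbb Z^d$ and the Cauchy–Schwarz inequality then give
$$\sup_xh_n^{*4}(x)\le\Omega^4M^{4n}\big[D^{*8}(0)\,\langle H_n\rangle\big]^{1/2}\le11\,\Omega^2K^n.$$

Now take the third convolution power of the last expression in Eq. (22). Every term other than $h_n^{*3}$ contains a factor $\mu_n$, so
$$T_{n+1}\le T_n+\frac{M^3}{X_n}\sup_xh_n^{*4}(x).$$
Counting three-step walks gives $T_0\le3\Omega$. We choose $M=\max(K_0,4K)$, so that $X_n\ge\Omega(2K)^n$. Summing over $n\le N$, we obtain
$$T_{N+1}\le(3+22M^3)\,\Omega.\tag{26}$$

Since $T$ increases with $t$, Eq. (21) now gives $-(1/X)'=1+O(1/d)$ up to time $t_{N+1}$, uniformly in $N$. Hence $1/X_{N+1}=(1/M+O(1/d))/X_N$. For large $d$ this closes the induction, and it shows that Eq. (23) in fact holds with $\zeta=O(1/d)$. Putting $t_c=\lim t_n$, we have $X(t_c)=\infty$ and
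$$X(t)=\frac{1+O(1/d)}{t_c-t}\qquad(0\le t<t_c).\tag{27}$$
At $t=0$, where $X=2d$, this gives $t_c=1/(2d)+O(d^{-2})$.

We can now extract the exponents. From here on, constants may depend on $d$, and times lie in $[1/(8d),1/d]$. We have $\chi\ge t$, $\chi\le1+X$ and $X\le\Omega+\Omega^2\chi$. Thus $\chi$ and $X$ are comparable, and Eq. (27) proves Eq. (1).

For $x\ne0$, the Harris–FKG inequality gives $t^2h(x)\le P(x\in\mathcal C)\le h(x)$. Apply Eq. (24), with $\zeta=O(1/d)$, to the forms $\sum_i\pm x_i$, and average over the signs. The moment $\sum_x|x|^2\mu_n(x)$ is then multiplied by $M(1+O(d^{-1/2}))$ at each scale, while $X_n$ is multiplied by $M(1+O(1/d))$. This moment differs from $\sum_x|x|^2h_n(x)/X_n$ by a constant. Since $h$ increases with $t$, the moment is comparable to $\xi^2(t)$ on $[t_n,t_{n+1}]$ for large $n$. Together with Eq. (27), this proves Eq. (4).

For the cluster size distribution we compare explorations at two times $s$ and $t$, adapting the entropy method of Refs. [16,17]. By Eq. (6), $t\,\partial_t\log P_A(w\notin\eta)$ equals $-\Delta_A(w)$ for $f=|\eta|$. For this function $I_A=O(t)$, so $|\Delta_A|\le1$ by Eq. (10). Equation (7) then shows that every possible outcome $B$ satisfies
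$$|t\,\partial_t\log P_A(B_w=B)|\le2\max(|B|,1).$$

Explore from $W=\{0\}$, stopping early if $|O_i|\ge n$. This decides whether $|\mathcal C|\ge n$ in at most $1+\Omega\min(|\mathcal C|,n)$ steps. Let $Z_i$ be the log-likelihood ratio, of time $s$ to time $t$, for the outcome of step $i$. Then $|Z_i|\le2|\log(s/t)|\max(|B_{w_i}|,1)$. At time $t$, conditionally on the past, $Ee^{Z_i}=1$. Equation (8) therefore gives
$$0\le-EZ_i=E(e^{Z_i}-1-Z_i)\le E\,Z_i^2e^{|Z_i|}\le C(s-t)^2.$$

Thus $Z=\sum_iZ_i$ is the sum of a centered martingale of variance at most $C(s-t)^2m_n(t)$ and a term that is at least $-C(s-t)^2n$. The probability of $|\mathcal C|\ge n$ at time $s$ is $E[e^Z;\,|\mathcal C|\ge n]$, evaluated at time $t$. We apply Jensen's inequality conditionally on this event, bound the martingale by the Cauchy–Schwarz inequality, and let $\Lambda\uparrow\mathbb Z^d$. The result is
$$u_n(s)\ge u_n(t)\exp\Big[-C|s-t|\sqrt{m_n(t)/u_n(t)}-C(s-t)^2n\Big].\tag{28}$$
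Since $u_n(t)\ge t^n$, each $u_n$ is Lipschitz. Almost everywhere, Eq. (18) holds and $u_n'\le C\sqrt{u_nm_n}$.

Summing the last inequality gives $m_n'\le C\sqrt n\,m_n$. For large $n$, Eq. (1) therefore implies
$$m_n(t_c+n^{-1/2})\le C\,m_n(t_c-n^{-1/2})\le C\chi(t_c-n^{-1/2})\le C\sqrt n.\tag{29}$$
Because $nu_n\le m_n$, we have $u_n(t)\le Cn^{-1/2}$ for $t\le t_c+n^{-1/2}$. Enlarging $C$ covers the small values of $n$. In particular $P_\infty(t_c)=0$, and the choice $n=\lfloor(t-t_c)^{-2}\rfloor$ gives the upper bound in Eq. (3).

For $t=t_c-\varepsilon$, integrate Eq. (18) over $[t,t+\varepsilon/2]$, where $m_n\le\chi\le C/\varepsilon$. This gives $u_n(t)\le Cu_n(t_c)e^{-cn\varepsilon^2}$, which proves the upper bound in Eq. (2).

For the lower bound, start from $\sum_ju_j(t_c-\varepsilon)\ge c/\varepsilon$. By the upper bound just proved, the terms with $j<c_1\varepsilon^{-2}$ or $j>C_1\varepsilon^{-2}$ contribute at most $c/(2\varepsilon)$, provided $c_1$ is small and $C_1$ is large. For large $n$, take $\varepsilon=\sqrt{c_1/n}$. At most $C_1\varepsilon^{-2}$ terms remain, and each is at most $u_n(t_c)$. Hence $u_n(t_c)\ge cn^{-1/2}$, and decreasing $c$ covers small $n$. It follows from Eq. (29) that $m_n/u_n\le Cn$ at $t_c$. Equation (28) then gives, for every $0\le\varepsilon\le t_c/2$,
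$$u_n(t_c-\varepsilon)\ge cn^{-1/2}\exp(-C\varepsilon\sqrt n-C\varepsilon^2n).$$
Since $\varepsilon\sqrt n\le1+\varepsilon^2n$, this completes Eq. (2).

The lower bound in Eq. (3) follows by the summation argument of Ref. [18]. We have $u_n/m_n\ge\log(m_{n+1}/m_n)$ and $m_1\le1$. For $t\ge t_c$ we also have $m_N\ge c\sqrt N$. Dividing Eq. (18) by $n$ and summing, we find
$$\frac d{dt}\sum_{n\le N}\frac{u_n}n\ge c\Big(\frac12\log N-C-\sum_{n\le N}\frac{u_n}n\Big).$$
Integrate from $t_c$ to $t$, divide by $\log N$, and let $N\to\infty$. Since $u_n\to P_\infty$,
$$P_\infty(t)\ge c\int_{t_c}^t\Big(\frac12-P_\infty(s)\Big)ds.$$
The integrand is at least $1/4$, because $P_\infty(s)\le s\le1/d$. This proves the bound up to $t=1/d$. Monotonicity extends it to $t\le1$ with a smaller constant, and the proof of Eqs. (1)–(4) is complete.

The anomalous cluster exponents of the drop-push chain therefore do not persist in high dimensions, whatever the hopping rule. On the line the transition occurs at full density, where particles travel arbitrarily far. In high dimensions it occurs at a density where, by Eq. (8), the blocks that carry the correlations are small. We have not estimated $d_0$, although comparison with ordinary percolation suggests that Eqs. (1)–(3) hold for every $d>6$. Equation (4) places the correlation length exponent within $O(d^{-1/2})$ of $1/2$ but does not prove equality. The universality class in low dimensions, including $d=2$, remains open.
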